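\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\cS{\mathcal S}
\newcommand\bl{\mathbf l}
\newcommand\bfm{\mathbf m}
\newcommand\bn{\mathbf n}
\newcommand\bu{\mathbf u}
\newcommand\one{\mathbf 1}

\begin{document}

\title[Two spectra of a star graph of Stieltjes strings]
{A short solution of the two spectra inverse problem \\ for a star graph of Stieltjes strings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Pivovarchik, Rozhenko and Tretter characterized the Dirichlet and Neumann spectra of a star graph of Stieltjes strings with prescribed edge lengths, rooted at a pendant vertex or at the centre. We give a short proof of both characterizations, allowing multiple eigenvalues and a central mass. It uses only partial fractions and linear algebra. One dimension count at the centre yields both spectra with their multiplicities, and it passes unchanged along the edge leading to the root. No characteristic polynomials, Lagrange identity or Nevanlinna theory are needed. An example shows that one of the known necessary conditions has to be added to the hypotheses of the original inverse theorem.
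\end{abstract}

\keywords{Star graph, Stieltjes string, inverse problem, continued fraction, multiplicity of eigenvalues}
\subjclass{34A55, 39A70, 70F17}

\maketitle

\section{Introduction}

A Stieltjes string is a weightless thread loaded with finitely many point masses. Gantmakher and Krein \cite{GK} recovered such a string from its length and two strictly interlacing spectra: the masses and the distances between them are the entries of a continued fraction of Stieltjes \cite{St}. The same algebra underlies the synthesis of electrical circuits by Foster \cite{F} and Cauer \cite{Ca}.

Inverse problems with strictly interlacing spectra were solved for star graphs in \cite{BP} and for trees in \cite{P}. On a graph, however, eigenvalues can be multiple and the two spectra can meet. Pivovarchik, Rozhenko and Tretter \cite{PRT} treated this general situation for a star graph. The vertex at which the boundary condition is changed, called the root, is either the centre or, in their main result, a pendant vertex. Eckhardt \cite{E} extended the result for the central root to Krein strings. The variants with a prescribed number of masses on each edge were studied in \cite{PT} and \cite{DP}; see also the monograph \cite{MP}.

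In the present paper we give a simpler proof of the main result of \cite{PRT}, including the necessity of the conditions and the uniqueness on the edge incident to the root. The proof in \cite{PRT} analyses two characteristic polynomials, their quotient and their common zeros. We fix the spectral parameter instead, impose no condition at the root, and consider the linear map which sends a solution to its displacement and slope at the root. Its kernel consists of the common eigenvectors of the two problems. Its range is a line, and one further eigenvector exists exactly when this line is a coordinate axis. Moving the root from the centre along an edge composes the map with an invertible $2\times2$ matrix, so the kernel does not change. The pendant root therefore needs no spectral analysis of its own.

Several ingredients are known, although we prove everything that we use. Lemmas~\ref{lem:S} and~\ref{lem:T} are classical \cite{St,F,Ca,GK}. Cutting a continued fraction at a given length is taken from \cite{PRT}, and distributing partial fractions among the edges from \cite{BP,PRT}; the sharing of a residue between several edges is treated systematically in \cite{E}. The argument closest to our dimension count is the computation of the eigenspaces of a star graph in \cite[Proposition~3.2]{E}; compare also \cite{SW}. Our contribution is to arrange this count so that it gives both spectra for both positions of the root, and replaces the analysis of the polynomials.

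Section~\ref{sec:centre} treats the direct and the inverse problem for the central root, and Section~\ref{sec:pendant} does the same for a pendant root. The main result consists of Theorems~\ref{thm:direct} and~\ref{thm:inverse}. In Section~\ref{sec:comp} we compare our proof with earlier ones. Section~\ref{sec:ex} contains two examples, the second of which shows that the inverse theorem of \cite{PRT} needs a small correction (see Remark~\ref{rem:statement}). All references to statements in \cite{PRT} are to the arXiv text.

\section{Star graph rooted at the centre}
\label{sec:centre}

Let $q\ge1$ Stieltjes strings be joined at a vertex carrying a mass $M\ge0$, and let their other ends be clamped. Starting from its clamped end, the $j$-th string has intervals $l^{(j)}_0,\dots,l^{(j)}_{n_j}>0$, of total length $l_j$, separated by masses $m^{(j)}_1,\dots,m^{(j)}_{n_j}>0$, where $n_j\ge0$. The amplitudes of a vibration of frequency $\lambda$ satisfy, with $z=\lambda^2$ and for $j=1,\dots,q$,
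\begin{gather}
\label{eq:edge}
\frac{u^{(j)}_k-u^{(j)}_{k+1}}{l^{(j)}_k}+\frac{u^{(j)}_k-u^{(j)}_{k-1}}{l^{(j)}_{k-1}}=m^{(j)}_k z\,u^{(j)}_k\qquad(k=1,\dots,n_j),\\
\label{eq:ends}
u^{(j)}_0=0,\qquad u^{(j)}_{n_j+1}=x,
\end{gather}
where $x$ is the amplitude of the centre. We put
\begin{equation}
\label{eq:y}
y_j:=\frac{u^{(j)}_{n_j+1}-u^{(j)}_{n_j}}{l^{(j)}_{n_j}},\qquad y:=\sum_{j=1}^q y_j-Mzx .
\end{equation}

\smallskip
{\bf Neumann problem (N1).} Equations \eqref{eq:edge}, \eqref{eq:ends} with $y=0$.

\smallskip
{\bf Dirichlet problem (D1).} Equations \eqref{eq:edge}, \eqref{eq:ends} with $x=0$.

\medskip
\noindent{\bf Notation.} For $z\in\C$, we write $p_N(z)$ and $p_D(z)$ for the dimensions of the solution spaces of the Neumann and the Dirichlet problem. They are the multiplicities of $\pm\sqrt z$ as eigenvalues. (The problems reduce to eigenvalue problems in $z$ for real symmetric matrices, so geometric and algebraic multiplicities agree.) Only $z>0$ will occur, and we list only the positive eigenvalues, in non-decreasing order and with multiplicity. Rational functions take values in $\C\cup\{\infty\}$; their zeros and poles are always meant to be finite points.

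\subsection{Direct spectral problem for the central root}

We begin with the functions which describe a single string.

\begin{definition}
Set $[a_0]:=a_0$ and, recursively,
\[
[a_0;b_1,a_1,\dots,b_p,a_p](z):=a_0+\cfrac{1}{-b_1z+\cfrac{1}{[a_1;b_2,a_2,\dots,b_p,a_p](z)}}\,.
\]
By $\cS$ we denote the class of all such functions $f\not\equiv0$ with $p\ge0$, $a_0\ge0$ and all other entries positive. Note that $f(0)=a_0+\dots+a_p$. We also use the bracket with a function as its last entry.
\end{definition}

\begin{lemma}
\label{lem:S}
For a real rational function $f\not\equiv0$ the following are equivalent, the sums being finite and possibly empty:
\begin{enumerate}
\item[{\rm i)}] $f\in\cS$;
\item[{\rm ii)}] $\displaystyle f(z)=a+\sum_k\frac{\rho_k}{\alpha_k-z}$ with $a\ge0$ and $\rho_k,\alpha_k>0$;
\item[{\rm iii)}] $f(0)>0$, and the zeros and poles of $f$, if any, are simple and positive and alternate, beginning with a pole;
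\item[{\rm iv)}] $\displaystyle \frac1{f(z)}=c-bz-\sum_k\frac{c_kz}{\beta_k-z}$ with $b\ge0$ and $c,c_k,\beta_k>0$.
\end{enumerate}
In this case the expansion $f=[a_0;b_1,\dots,a_p]$ is unique, $f$ has $p$ poles, $a_0=a=f(\infty)$, and
\begin{equation}
\label{eq:alt}
\begin{array}{llll}
\text{either}& a>0,& b=0,& f\text{ has as many zeros as poles},\\
\text{or}& a=0,& b>0,& f\text{ has one zero fewer than poles}.
\end{array}
\end{equation}
\end{lemma}

\begin{proof}
We claim that a real rational function $g\not\equiv0$ has the form ii), with $\alpha_k=0$ permitted, if and only if $g>0$ on $(-\infty,0)$ and its zeros and poles are simple, non-negative and alternate, beginning with a pole.

Indeed, a function of this form is positive to the left of its first pole. It runs from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to $a$ after the last one. This gives a zero in each gap, and one after the last pole if $a>0$; the degree of the numerator allows no more. Conversely, if the zeros and poles alternate in this way, then $g$ is bounded at infinity, so it has an expansion ii) with real coefficients. Since $g$ changes sign at every zero and pole, it is positive just to the left of every pole. Hence $\rho_k>0$, and $a=g(-\infty)\ge0$.

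The claim for $g=f$ gives ii)$\,\Leftrightarrow\,$iii). For $g(z)=-1/(zf(z))$ it gives iii)$\,\Leftrightarrow\,$iv): condition iii) means that $g$ has the above sign and alternation properties with first pole $0$, and iv) means that
\[
g(z)=b+\frac{c}{0-z}+\sum_k\frac{c_k}{\beta_k-z}.
\]
Letting $z\to\infty$ in ii) and iv) yields \eqref{eq:alt}.

Adding a non-negative constant to $f$ preserves ii), and subtracting a positive multiple of $z$ from $1/f$ preserves iv). So i) implies ii)--iv) by induction. Moreover, by \eqref{eq:alt}, $a_0=f(\infty)$ and, if $p\ge1$, the entry $b_1$ is the coefficient $b$ of $f-a_0\not\equiv0$. This gives uniqueness, again by induction.

Finally, let $f$ satisfy ii) and have $p$ poles. If $p=0$, then $f=[a]$. Otherwise $f-a$ satisfies ii), and by \eqref{eq:alt} it has $p-1$ zeros and its coefficient $b$ is positive. Define $f_1$ by $1/f_1=1/(f-a)+bz$. It satisfies iv) without the linear term and has $p-1$ zeros. Hence it has $p-1$ poles and $f_1(\infty)>0$. Since $f=[a;b,f_1]$, induction gives an expansion of $f$ with exactly $p$ entries $b_k$.
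\end{proof}

For $w\in\C$ let $E(w)$ be the line $\{(x,y)\in\C^2:x=wy\}$, and let $E(\infty)$ be the line $y=0$.

\begin{lemma}
\label{lem:T}
Consider \eqref{eq:edge} on one string, omitting the index $j$. A solution is determined by its initial pair $(u_0,(u_1-u_0)/l_0)$, which is arbitrary. The map from the initial pair to the final pair $(u_{n+1},(u_{n+1}-u_n)/l_n)$ is linear and invertible. If $g\in\cS$ or $g\equiv0$, then for every $z\in\C$ it carries $E(g(z))$ onto $E(f(z))$, where
\[
f=[l_n;m_n,l_{n-1},\dots,m_1,l_0+g].
\]
\end{lemma}

\begin{proof}
In terms of the slopes $s_k=(u_{k+1}-u_k)/l_k$ we have $u_{k+1}=u_k+l_ks_k$ and $s_k=s_{k-1}-m_kzu_k$. Thus an interval $l$ and a mass $m$ act by the invertible maps $(u,s)\mapsto(u+ls,s)$ and $(u,s)\mapsto(u,s-mzu)$. They carry $E(w)$ onto $E(l+w)$ and $E(1/(-mz+1/w))$, respectively, also for $w=0$ and $w=\infty$.
\end{proof}

With the star graph we associate the functions
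\begin{equation}
\label{eq:F}
f_j:=[l^{(j)}_{n_j};m^{(j)}_{n_j},\dots,m^{(j)}_1,l^{(j)}_0],\qquad \frac1{F(z)}:=\sum_{j=1}^q\frac1{f_j(z)}-Mz,
\end{equation}
and the integers
\[
r(z):=\#\{j:f_j(z)=0\},\qquad h(z):=\max\{r(z)-1,0\}\le q-1 .
\]
Each $f_j$ has $n_j$ zeros and satisfies Lemma~\ref{lem:S}~iv) with $c=1/l_j$ and $b=0$. When these expansions are added, no terms cancel. Hence
\begin{equation}
\label{eq:Fprop}
\begin{gathered}
F\in\cS,\qquad F(0)=\Big(\sum_{j=1}^q\frac1{l_j}\Big)^{-1},\\
F(z)=0\iff r(z)\ge1,\qquad F(\infty)=0\iff M>0 .
\end{gathered}
\end{equation}
Since $\sum_z r(z)=\sum_jn_j$, it follows from \eqref{eq:alt} that
\begin{equation}
\label{eq:count}
\#\{\text{poles of }F\}+\sum_z h(z)=\sum_{j=1}^q n_j+\one_{\{M>0\}} .
\end{equation}

The next proposition is the source of all multiplicities in this paper.

\begin{proposition}
\label{prop:key}
For every $z\in\C$, the linear map $u\mapsto(x,y)$ on the space of solutions of \eqref{eq:edge}, \eqref{eq:ends} has range $E(F(z))$ and a kernel of dimension $h(z)$. Consequently, for {\rm(N1)} and {\rm(D1)},
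\begin{equation}
\label{eq:mult1}
p_N(z)=h(z)+\one_{\{F(z)=\infty\}},\qquad p_D(z)=h(z)+\one_{\{F(z)=0\}} .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:T} with $g\equiv0$, the solutions correspond bijectively to the vectors $(x,y_1,\dots,y_q)$ such that $(x,y_j)\in E(f_j(z))$ for all $j$.

If $r(z)=0$, then $x$ is arbitrary, $y_j=x/f_j(z)$ and $y=x/F(z)$. So the map is injective with range $E(F(z))$.

If $r(z)\ge1$, then $x=0$. The $r(z)$ slopes $y_j$ with $f_j(z)=0$ are arbitrary, the others vanish, and $y$ is their sum. So the range is $E(0)=E(F(z))$ and the kernel has dimension $r(z)-1$.

The solution spaces of (N1) and (D1) are the preimages of the lines $E(\infty)$ and $E(0)$, which gives \eqref{eq:mult1}.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.5]{PRT}}]
\label{thm:cdirect}
Let $q\ge2$ and $n=\sum_jn_j\ge1$. The eigenvalues $\lambda_k$ of {\rm(N1)} and $\zeta_k$ of {\rm(D1)} satisfy:
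\begin{enumerate}
\item[{\rm1)}] $0<\lambda_1<\zeta_1\le\lambda_2\le\dots\le\lambda_n\le\zeta_n<\lambda_{n+1}$, where $\lambda_{n+1}$ is absent if $M=0$;
\item[{\rm2)}] $\zeta_{k-1}=\lambda_k\iff\lambda_k=\zeta_k$ for $k=2,\dots,n$;
\item[{\rm3)}] no number occurs more than $q-1$ times among the $\lambda_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:mult1}, the lists $\{\lambda_k^2\}$ and $\{\zeta_k^2\}$ arise from the alternating poles and zeros of $F$ by adding to both of them $h(\beta)\le q-1$ copies of each zero $\beta$. This replaces a term $\zeta$ of a strictly increasing chain by a block $\zeta=\lambda=\dots=\lambda=\zeta$. The number of terms is given by \eqref{eq:count} and \eqref{eq:alt}.
\end{proof}

\subsection{Inverse spectral problem for the central root}

In view of \eqref{eq:mult1}, we only have to find a graph with prescribed $F$ and $h$.

\begin{proposition}
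\label{prop:build}
Let $q\ge1$, $l_1,\dots,l_q>0$, and $G\in\cS$ with $1/G(0)=\sum_j1/l_j$. Let $\kappa:\C\to\{0,\dots,q-1\}$ vanish outside the zeros of $G$. Then there is a star graph with edge lengths $l_j$ for which $F=G$ and $h=\kappa$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:S}~iv),
\[
\frac1{G(z)}=\sum_{j=1}^q\frac1{l_j}-bz-\sum_{\beta}\frac{c_\beta z}{\beta-z},\qquad b\ge0,\quad c_\beta>0,
\]
where $\beta$ runs over the zeros of $G$. Put $M:=b$ and divide the term belonging to $\beta$ equally among the first $\kappa(\beta)+1$ edges:
\begin{equation}
\label{eq:split}
\frac1{f_j(z)}:=\frac1{l_j}-\sum_{\beta:\ j\le\kappa(\beta)+1}\frac{c_\beta}{\kappa(\beta)+1}\,\frac{z}{\beta-z}\qquad(j=1,\dots,q).
\end{equation}
By Lemma~\ref{lem:S}, $f_j$ is a continued fraction all of whose entries are positive. These entries define a string of length $f_j(0)=l_j$. For the resulting graph $F=G$, and $r(\beta)=\kappa(\beta)+1$ at every zero $\beta$ of $G$.
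\end{proof}

\begin{theorem}[{\cite[Theorem~2.9]{PRT}}]
\label{thm:cinverse}
Let $q\ge2$ and $l_1,\dots,l_q>0$. Any two sequences with the properties {\rm1)--3)} of Theorem~{\rm\ref{thm:cdirect}} are the spectra of {\rm(N1)} and {\rm(D1)} for a star graph with these edge lengths. It has $\sum_jn_j=n$, and $M>0$ if and only if $\lambda_{n+1}$ is present.
\end{theorem}

\begin{proof}
By 1) and 2), each maximal block of two or more equal terms in the chain 1) begins and ends with a $\zeta$. After cancellation it therefore contributes one simple zero to
\[
G(z):=\Big(\sum_{j=1}^q\frac1{l_j}\Big)^{-1}\,\frac{\prod_k(1-z/\zeta_k^2)}{\prod_k(1-z/\lambda_k^2)} .
\]
So $G\in\cS$ by Lemma~\ref{lem:S}~iii). The number $\kappa(z)$ of factors cancelled at $z$ vanishes outside the zeros of $G$ and is at most $q-1$ by 3). Now apply Proposition~\ref{prop:build} and \eqref{eq:mult1}. The last assertion follows from Theorem~\ref{thm:cdirect}.
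\end{proof}

\section{Star graph rooted at a pendant vertex}
\label{sec:pendant}

Let $q\ge2$. We take a star graph as in Section~\ref{sec:centre} with $q-1$ edges and central mass $M\ge0$; \emph{from now on $x$, $y$, $F$ and $h$ refer to this graph}, so that $h\le q-2$. To its centre we attach one more string, the main edge, whose other end is the root. Starting from the root, it has intervals $\bl_0,\dots,\bl_\bn>0$, of total length $\bl$, separated by masses $\bfm_1,\dots,\bfm_\bn>0$, where $\bn\ge0$. The equations are \eqref{eq:edge}, \eqref{eq:ends} for $j=1,\dots,q-1$, together with
\begin{gather}
\label{eq:main}
\frac{\bu_k-\bu_{k+1}}{\bl_k}+\frac{\bu_k-\bu_{k-1}}{\bl_{k-1}}=\bfm_kz\,\bu_k\qquad(k=1,\dots,\bn),\\
\label{eq:kirch}
\bu_{\bn+1}=x,\qquad\frac{\bu_\bn-\bu_{\bn+1}}{\bl_\bn}=y .
\end{gather}
By \eqref{eq:y}, the last line expresses continuity and Kirchhoff's condition at the centre.

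\smallskip
{\bf Neumann problem (N2).} These equations with $\bu_0=\bu_1$.

\smallskip
{\bf Dirichlet problem (D2).} These equations with $\bu_0=0$.

\medskip
\noindent{\bf Notation.} The positive eigenvalues of (N2) and (D2) are denoted by $\mu_k$ and $\lambda_k$, respectively. The total number of masses is
\begin{equation}
\label{eq:n}
n=\bn+\sum_{j=1}^{q-1}n_j+\one_{\{M>0\}} .
\end{equation}

\subsection{Direct spectral problem for a pendant root}

The role of $F$ is now played by
\begin{equation}
\label{eq:Psi}
\Psi:=[\bl_0;\bfm_1,\bl_1,\dots,\bfm_\bn,\bl_\bn+F].
\end{equation}
Inserting the continued fraction of $F$, we see that $\Psi\in\cS$, $\Psi(\infty)>0$ and $\Psi(0)=\bl+F(0)$, and that $\Psi$ has $\bn$ poles more than $F$.

\begin{proposition}
\label{prop:mult}
For {\rm(N2)} and {\rm(D2)} and every $z\in\C$,
\begin{equation}
\label{eq:mult2}
p_N(z)=h(z)+\one_{\{\Psi(z)=\infty\}},\qquad p_D(z)=h(z)+\one_{\{\Psi(z)=0\}} .
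\end{equation}
\end{proposition}

\begin{proof}
Read the main edge from the centre to the root. By \eqref{eq:kirch} its initial pair is $(x,y)$. By Lemma~\ref{lem:T}, every solution on the other edges extends uniquely to it, and the final pair $(\bu_0,(\bu_0-\bu_1)/\bl_0)$ is the image of $(x,y)$ under an invertible map carrying $E(F(z))$ onto $E(\Psi(z))$. By Proposition~\ref{prop:key}, the map from solutions to final pairs thus has range $E(\Psi(z))$ and a kernel of dimension $h(z)$. Take the preimages of $E(\infty)$ and $E(0)$.
\end{proof}

The next lemma recovers the main edge and $F$ from $\Psi$.

\begin{lemma}
\label{lem:cut}
Let $f=[a_0;b_1,\dots,a_p]\in\cS$ with $a_0>0$, and let $0<\bl<f(0)$. There is exactly one representation
\begin{equation}
\label{eq:cut}
f=[\bl_0;\bfm_1,\bl_1,\dots,\bfm_\bn,\bl_\bn+\widehat f\,]
\end{equation}
with $\bn\ge0$, $\bl_k,\bfm_k>0$, $\sum_k\bl_k=\bl$ and $\widehat f\in\cS$. In it, $\bn$ is the least index for which $a^1_\bn:=a_0+\dots+a_\bn-\bl\ge0$, and
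\begin{equation}
\label{eq:tail}
\widehat f=[a^1_\bn;b_{\bn+1},a_{\bn+1},\dots,b_p,a_p].
\end{equation}
Moreover, if $\widehat f(t)=0$, then $f$ has a pole in $(0,t)$.
\end{lemma}

We call $\widehat f$ the \emph{tail of $f$ at} $\bl$.

\begin{proof}
Insert the continued fraction of $\widehat f$ into \eqref{eq:cut}. The uniqueness in Lemma~\ref{lem:S} forces $\bl_k=a_k$ for $k<\bn$, $\bfm_k=b_k$ for $k\le\bn$, and $\bl_\bn+\widehat f(\infty)=a_\bn$. Hence $a_0+\dots+a_{\bn-1}<\bl\le a_0+\dots+a_\bn$, which determines $\bn$ and gives $\bl_\bn=a_\bn-a^1_\bn$ and \eqref{eq:tail}. Conversely, these choices have the required properties, since $\bl_\bn>0$ and $\widehat f(0)=f(0)-\bl>0$.

Let $\widehat f(t)=0$ and suppose that $f$ has no pole in $(0,t)$. If $\bn\ge1$, write $f=[\bl_0;\bfm_1,f_1]$. The function $f-\bl_0\in\cS$ is positive on $(0,t)$ by Lemma~\ref{lem:S}~ii). Hence so is $1/f_1=1/(f-\bl_0)+\bfm_1z$, and $f_1$ has no pole there either. After $\bn$ such steps we find that $\widehat f$ has no pole to the left of its zero $t$, contrary to Lemma~\ref{lem:S}~iii).
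\end{proof}

Given edge lengths and two sequences $\{\mu_k\}_{k=1}^n$, $\{\lambda_k\}_{k=1}^n$ of positive numbers, we set
\begin{equation}
\label{eq:Phi}
\Phi(z):=\gamma\prod_{k=1}^n\frac{1-z/\lambda_k^2}{1-z/\mu_k^2},\qquad\gamma:=\bl+\Big(\sum_{j=1}^{q-1}\frac1{l_j}\Big)^{-1}.
\end{equation}
The interlacing property
\begin{equation}
\label{eq:weak}
\mu_1\le\lambda_1\le\mu_2\le\dots\le\mu_n\le\lambda_n
\end{equation}
means that $\#\{k:\mu_k\le t\}-\#\{k:\lambda_k\le t\}\in\{0,1\}$ for all $t$. It is thus unaffected when a common term is added to, or removed from, both sequences. By Lemma~\ref{lem:S}~iii), \eqref{eq:weak} is therefore equivalent to $\Phi\in\cS$. In this case the tail of $\Phi$ at $\bl$ is defined, because $\Phi(\infty)>0$ and $\Phi(0)>\bl$.

\begin{theorem}[{\cite[Theorem~3.12]{PRT}}]
\label{thm:direct}
For a star graph with $n\ge1$ masses, each of {\rm(N2)} and {\rm(D2)} has $n$ positive eigenvalues. We have $\Phi=\Psi$, the tail $\widehat f$ of $\Phi$ at $\bl$ equals $F$, and
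\begin{enumerate}
\item[{\rm1)}] $0<\mu_1<\lambda_1\le\mu_2\le\dots\le\mu_n\le\lambda_n$;
\item[{\rm2)}] no number occurs more than $q-1$ times in either sequence, or more than $2q-3$ times in the two together;
\item[{\rm3)}] $\widehat f(\lambda^2)=0$ for every $\lambda$ which occurs in both sequences.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:mult2}, the lists $\{\mu_k^2\}$ and $\{\lambda_k^2\}$ consist of the poles and of the zeros of $\Psi$, respectively, together with $h(z)$ copies of every $z$. Since $\Psi$ has as many zeros as poles, each list has $n$ terms by \eqref{eq:count} and \eqref{eq:n}. The added copies cancel in \eqref{eq:Phi}, and $\Psi(0)=\gamma$. Hence $\Phi=\Psi$, which gives \eqref{eq:weak} and, by Lemma~\ref{lem:cut}, $\widehat f=F$.

Property 2) follows from \eqref{eq:mult2} and $h\le q-2$, as at most one of the two indicators is non-zero. If $\lambda$ occurs in both sequences, then $h(\lambda^2)\ge1$, so $F(\lambda^2)=0$ by \eqref{eq:Fprop}. This is 3). By Lemma~\ref{lem:cut}, $\Psi$ then has a pole in $(0,\lambda^2)$, so that $\mu_1<\lambda$. In particular $\mu_1\ne\lambda_1$, which completes 1).
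\end{proof}

\subsection{Inverse spectral problem for a pendant root}

We now show that the three conditions are sufficient.

\begin{theorem}[{cf.\ \cite[Theorem~3.14]{PRT}}]
\label{thm:inverse}
Let $q\ge2$, $n\ge1$ and $\bl,l_1,\dots,l_{q-1}>0$. Suppose that $\{\mu_k\}_{k=1}^n$ and $\{\lambda_k\}_{k=1}^n$ satisfy {\rm1)--3)} of Theorem~{\rm\ref{thm:direct}}, where $\widehat f$ is the tail at $\bl$ of the function \eqref{eq:Phi}. Then there is a star graph with main edge of length $\bl$ and further edges of lengths $l_1,\dots,l_{q-1}$ for which the spectra of {\rm(N2)} and {\rm(D2)}, with multiplicities, are $\{\pm\mu_k\}_{k=1}^n$ and $\{\pm\lambda_k\}_{k=1}^n$. It carries $n$ masses in all, and $M>0$ if and only if $a^1_\bn=0$ in \eqref{eq:tail}.
\end{theorem}

\begin{proof}
Let $\kappa(z)$ be the smaller of the multiplicities of $z$ in $\{\mu_k^2\}$ and in $\{\lambda_k^2\}$. These two lists consist of the poles and of the zeros of $\Phi\in\cS$, respectively, together with $\kappa(z)$ copies of every $z$. By 2) we have $\kappa\le q-2$, and by 3) $\kappa$ vanishes outside the zeros of $\widehat f$. Since $\widehat f(0)=\gamma-\bl$, Proposition~\ref{prop:build} provides a central mass and $q-1$ edges of lengths $l_j$ with $F=\widehat f$ and $h=\kappa$.

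Attach the main edge given by the representation \eqref{eq:cut} of $\Phi$. Then $\Psi=\Phi$, and \eqref{eq:mult2} shows that the graph has the required spectra. The number of masses is $n$ by Theorem~\ref{thm:direct}. The assertion about $M$ follows from \eqref{eq:Fprop}, because $F(\infty)=a^1_\bn$.
\end{proof}

\begin{corollary}
For given edge lengths, the spectra of {\rm(N2)} and {\rm(D2)} determine $\bn$, all $\bfm_k$ and $\bl_k$, and $M$.
\end{corollary}

\begin{proof}
They determine $\Psi=\Phi$, hence the main edge and $F$ by Lemma~\ref{lem:cut}, and $M=-\lim_{z\to\infty}1/(zF(z))$.
\end{proof}

\begin{corollary}
If $0<\mu_1<\lambda_1<\dots<\mu_n<\lambda_n$, the inverse problem is solvable for every $q\ge2$ and all edge lengths.
\end{corollary}

\begin{proof}
Condition 2) holds trivially and condition 3) is void.
\end{proof}

\begin{remark}
\label{rem:statement}
The tail $\widehat f$ of $\Phi$ is the function $\widehat f_\bn$ of \cite[Lemma~3.13]{PRT}. Our hypotheses differ from the wording of \cite[Theorem~3.14]{PRT} in two places. First, the bound $2q-3$ appears among the necessary conditions in \cite[Theorem~3.12]{PRT} but is not repeated in the inverse theorem, which fails without it (Example~\ref{ex:counter}). Second, coincidences are written there as $\mu_k=\lambda_k$ or $\mu_k=\lambda_{k+1}$, whereas the neighbours of $\mu_k$ are $\lambda_{k-1}$ and $\lambda_k$; we require 3) at every common value. Nothing is lost by these changes, since by Theorem~\ref{thm:direct} our hypotheses hold whenever a graph with the given data exists.
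\end{remark}

\section{Comparison with earlier proofs}
\label{sec:comp}

Our proof of the main result consists of Lemmas~\ref{lem:S}, \ref{lem:T} and~\ref{lem:cut} on a single string, the count in Propositions~\ref{prop:key} and~\ref{prop:mult}, and formula \eqref{eq:split}. It quotes no outside results and does not use Theorems~\ref{thm:cdirect} and~\ref{thm:cinverse}. The graph is built essentially as in \cite{PRT}, but the following steps of that paper are no longer needed.

\begin{enumerate}
\item[(a)] The quotient of the characteristic polynomials is shown there to be an $S_0$-function by summation by parts over the graph. It is then identified with \eqref{eq:Psi} by means of auxiliary continued fractions, a Lagrange identity and asymptotics at infinity \cite[Lemmas~3.4, 3.5, Theorem~3.7, Proposition~3.9]{PRT}. Here \eqref{eq:Psi} is a definition, and it lies in $\cS$ by its form.
\item[(b)] The multiplicities are obtained there by comparing the orders of zeros of four polynomials, with the help of the theorem for the central root and a variant of it \cite[Remark~2.7, Theorems~3.10, 3.12]{PRT}. Here they are read off from \eqref{eq:mult2}.
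\item[(c)] The inverse problem is reduced there to the central one by forming two auxiliary spectra and checking all their interlacing and multiplicity properties. Here the tail and the function $\kappa$ enter \eqref{eq:split} directly.
\end{enumerate}

Eckhardt \cite{E} treats the central root only, but for far more general mass distributions. He computes the eigenspaces of (N1) by the case distinction used in Proposition~\ref{prop:key}, and then matches their dimensions with the orders of the zeros of a characteristic function by a Lagrange identity. For finitely many masses we can omit this second step. Keeping track of the range of the map $u\mapsto(x,y)$, as well as its kernel, is what lets us move the root.

This comparison is confined to \cite{PRT} and \cite{E}; the full texts of \cite{PT}, \cite{DP} and \cite{MP} were not available to us.

\section{Examples}
\label{sec:ex}

In both examples $\gamma=\frac83$ and
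\[
\Phi(z)=\frac{(z-1)(z-2)}{(z-\frac12)(z-\frac32)}=\big[1;1,\tfrac43,3,\tfrac13\big](z).
\]

\begin{example}
The data of \cite[Example~5.1]{PRT} are $q=3$, $\bl=l_1=2$, $l_2=1$ and
\[
(\mu_k^2)=\big(\tfrac12,\tfrac32,2\big),\qquad(\lambda_k^2)=(1,2,2).
\]
Cutting $\Phi$ at $\bl=2$ gives $\bl_0=\bl_1=\bfm_1=1$ and $\widehat f=[\frac13;3,\frac13]$, so that
\[
\frac1{\widehat f(z)}=\frac32-\frac32\,\frac z{2-z} .
\]
Hence $M=0$. Since $\kappa(2)=1$, formula \eqref{eq:split} reads $1/f_j(z)=1/l_j-\frac34\,z/(2-z)$, that is,
\[
f_1=\big[\tfrac45;\tfrac{25}{24},\tfrac65\big],\qquad f_2=\big[\tfrac47;\tfrac{49}{24},\tfrac37\big].
\]
The entries are the intervals and the mass of each of the two remaining edges, listed from the centre outwards.
\end{example}

\begin{example}
\label{ex:counter}
Let $q\ge2$, $\bl=\frac43$, $l_1=\dots=l_{q-1}=\frac43(q-1)$ and
\[
(\mu_k^2)=\big(\tfrac12,\underbrace{\tfrac43,\dots,\tfrac43}_{q-1},\tfrac32\big),\qquad
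(\lambda_k^2)=\big(1,\underbrace{\tfrac43,\dots,\tfrac43}_{q-1},2\big).
\]
Cutting $\Phi$ at $\bl=\frac43$ gives $\bn=1$ and $\widehat f(z)=1+1/(3-3z)$, which vanishes at $\frac43$. So conditions 1) and 3) hold, and no multiplicity exceeds $q-1$. But the common value occurs $2q-2$ times in all. By Theorem~\ref{thm:direct}, no star graph with $q$ edges has these spectra. Thus the bound $2q-3$ cannot be omitted from Theorem~\ref{thm:inverse} for any $q$.
\end{example}

\end{document}
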